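# The Atiyah–Berndt maps are Hopf maps in affine coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atiyah and Berndt constructed equivariant diffeomorphisms $\mathbb CP^2/O(1)\cong S^4$, $\mathbb HP^2/U(1)\cong S^7$, $\mathbb OP^2/Sp(1)\cong S^{13}$, and branched fibrations of the four Severi varieties over $S^4,S^7,S^{13},S^{25}$. We prove both theorems, for the same explicit maps, from two block-matrix identities. The proof is uniform in the division algebra and needs no classification of orbits or identification of isotropy groups. It also gives explicit coordinates along the branch locus in which each map is exactly the Hopf map.

## 1. The theorems

Let $\mathbb A$ be $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$, and let $a=\dim\mathbb A$. Let $J=J(\mathbb A)$ be the space of Hermitian $3\times3$ matrices over $\mathbb A$, with
$$X\circ Y=\tfrac12(XY+YX),\qquad \langle X,Y\rangle=\operatorname{tr}(X\circ Y).$$
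The projective plane is
$$P=P(\mathbb A)=\{X\in J: X^2=X,\ \operatorname{tr}X=1\}.$$
The group $G=SO(3),SU(3),Sp(3),F_4$, respectively, acts on $J$ by trace-preserving automorphisms.

Let $\mathbb S\cong S^{3a+1}$ be the sphere of radius $\sqrt{2/3}$ in the space $J_0$ of traceless matrices. For $T\in J\setminus\mathbb RI$ with traceless part $T_0$, put
$$\nu(T)=\sqrt{2/3}\;T_0/\|T_0\|\in\mathbb S .$$
Then $\nu(sT+tI)=\nu(T)$ for $s>0$ and $t\in\mathbb R$. The set $Q=\nu(P)=P-I/3$ is the standard copy of $P$ in $\mathbb S$.

The **Hopf map** sends a column $w\in\mathbb A^2$ to
$$h(w)=ww^*-\tfrac12|w|^2I_2 .$$
It takes values in the space $\mathcal N\cong\mathbb R^{a+1}$ of traceless Hermitian $2\times2$ matrices.

**The first map.** For $\mathbb A\ne\mathbb O$, let $\mathbb B=\mathbb A\oplus\mathbb A\ell$ be the next division algebra, with product
$$(b+c\ell)(b'+c'\ell)=(bb'-\overline{c'}\,c)+(c'b+c\,\overline{b'})\ell .$$
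The group $\Gamma=\{q\in\mathbb A:|q|=1\}$ acts on $\mathbb B$ by the automorphisms $b+c\ell\mapsto b+(qc)\ell$. It therefore acts entrywise on $J(\mathbb B)$ and on $P(\mathbb B)$, fixing $P$ and acting freely on $P(\mathbb B)\setminus P$. (For $\mathbb A=\mathbb C$, [AB] uses conjugation by $\lambda\in U(1)$, which is this action with $q=\lambda^2$.)

The group $G$ acts on $J(\mathbb B)$ by automorphisms that extend its action on $J$ and commute with $\Gamma$. For $\mathbb B=\mathbb C,\mathbb H$ the action is $X\mapsto gXg^*$. For $\mathbb B=\mathbb O$, the two groups generate the standard subgroup $Sp(1)Sp(3)\subset F_4$ [Yo, §2.11]. The orthogonal projection $\pi:J(\mathbb B)\to J$ is thus $G$-equivariant. Put
$$f=\nu\circ\pi:P(\mathbb B)\to\mathbb S .$$

**The second map.** For any $\mathbb A$, the complexified plane, or Severi variety, $P_{\mathbb C}$ is the Zariski closure of $P$ in the projective space of $J\otimes_{\mathbb R}\mathbb C$. Let $P_\infty$ be its hyperplane section $\operatorname{tr}Z=0$. Throughout, $i$ denotes the imaginary unit of the tensor factor $\mathbb C$. For $Z=X+iY$ with $X,Y\in J$, put $\bar Z=X-iY$ and
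$$\sigma[Z]=\frac{Z\circ\bar Z}{\operatorname{tr}(Z\circ\bar Z)}=\frac{X^2+Y^2}{\operatorname{tr}(X^2+Y^2)},\qquad \varphi=\nu\circ\sigma:P_{\mathbb C}\to\mathbb S .$$
In [AB] this map is defined through an adjoint orbit. Section 6.1 checks that the two definitions agree.

> **Theorem A.** Let $\mathbb A=\mathbb R,\mathbb C,\mathbb H$. The map $f$ is well defined, smooth, surjective and $G$-equivariant, and its fibres are the $\Gamma$-orbits. It restricts to a principal bundle $P(\mathbb B)\setminus P\to\mathbb S\setminus Q$. Along $P$ it has the form $(p,v)\mapsto(p,h(v))$ in $\Gamma$-equivariant tubular coordinates. Hence it induces a $G$-equivariant diffeomorphism
> $$P(\mathbb B)/\Gamma\cong S^{3a+1}.$$

> **Theorem B.** Let $\mathbb A=\mathbb R,\mathbb C,\mathbb H,\mathbb O$. The map $\varphi$ is well defined, smooth, surjective and $G$-equivariant, with
> $$\varphi^{-1}(Q)=P,\qquad \varphi^{-1}(-Q)=P_\infty .$$
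> Over $\mathbb S\setminus(Q\cup-Q)$ it is a smooth fibre bundle with fibre $S^{a-1}$. Along $P$ it has the form $(p,v)\mapsto(p,h(v))$ in tubular coordinates.

The smooth structure on $P(\mathbb B)/\Gamma$ is the branched quotient structure of [AB, §2]. Off $P$ it is that of a free quotient. Along $P$ one takes an invariant tubular neighbourhood, with local coordinates $(p,v)$, and uses $(p,h(v))$ as coordinates on the quotient. By uniqueness of invariant tubular neighbourhoods [Br, §VI.2], different choices give equivariantly diffeomorphic quotients. A statement about the particular map $f$ requires a choice (see Section 6.3), and ours is written down in Section 5.

### Previous work

The diffeomorphism type of $\mathbb CP^2/O(1)$ is the subject of the Arnold–Kuiper–Massey theorem [Ku, Ma]; see [Ar] for its history. Later treatments include the equivariant proof in [LSV] and the explicit formula in [Hi]. The case $\mathbb HP^2/U(1)$ is due to Arnold [Ar] and to Atiyah and Witten [AW]. The octonionic case and Theorem B are due to Atiyah and Berndt [AB].

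The only proofs of the full statements that I know are those in [AB]. The recent paper [SV] still derives the higher spheres from cohomogeneity-one actions, with reference to [Ar, AW, AB]. There are three arguments in [AB]:

- Section 4 compares the isotropy groups of two cohomogeneity-one actions.
- Sections 5–6 reduce to $\mathbb CP^2$ by finding a copy of it transverse to the orbits. They then match the orbit spaces and read off the fibres from the known orbits.
- Section 7 combines that reduction with a classification of the orbits of the projective groups.

### What is new

The new contribution is the proof. The orbit analysis is replaced by identities (2) and (4) below, which are respectively a Schur complement and the sum of the squares of two block matrices. The case of $\mathbb CP^2$ is not used as an input, and the octonions need no separate argument. One substitution then gives the exact normal form at the branch locus for both maps; such coordinates are not constructed in [AB]. The refinements called Theorems A′ and B′ in [AB] also follow (Section 6.2).

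The maps are those of [AB]. The idea of mapping onto the boundary of the convex set of positive matrices and then projecting radially is due to Kuiper [Ku] and Arnold [Ar]. The maximization in Section 4 is modelled on the variational proof of the singular value decomposition.

## 2. Preliminaries

We use three textbook facts: the affine chart of a projective plane, the spectral theorem, and the Hopf fibration. Write $t\oplus M$ for a block diagonal matrix with blocks of sizes $1$ and $2$, and put $E=1\oplus0\in P$.

### 2.1. The affine chart

For a column $u\in\mathbb A^2$ put
$$V(u)=\begin{pmatrix}1&u^*\\u&uu^*\end{pmatrix}.$$
The map $u\mapsto V(u)/(1+|u|^2)$ is a diffeomorphism from $\mathbb A^2$ onto $\{X\in P:X_{11}\neq0\}$ [Ba, §3.4]. Permuting the indices gives three charts that cover $P$.

Extend $V$ to a complex polynomial map on $\mathbb A^2\otimes\mathbb C$. Its image is a polynomial graph in which the real points are Zariski dense. So $u\mapsto[V(u)]$ is a chart onto $\{[Z]\in P_{\mathbb C}:Z_{11}\ne0\}$.

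An element $k\in G$ fixing $E$ preserves the eigenspaces of $X\mapsto E\circ X$. These are the corner entry, the off-diagonal block and the lower block. Thus $k$ acts on the off-diagonal block by a real-linear isometry $u\mapsto ku$. A point of the chart is determined by its first column, so
$$kV(u)=V(ku).\tag{1}$$
The same holds in $J\otimes\mathbb C$. It also holds in $J(\mathbb B)$, where $k$ preserves $\mathbb A^2$ and hence its orthogonal complement $(\mathbb A\ell)^2$.

### 2.2. The spectral theorem

Every $T\in J$ is $G$-conjugate to a unique real diagonal matrix with entries $\lambda_1\ge\lambda_2\ge\lambda_3$. These eigenvalues are the roots of a monic cubic whose coefficients are polynomials in $T$ [FK, Chs. II–IV]. In particular, $P=G\cdot E$, the set $P$ spans $J$, and a simple eigenvalue depends smoothly on $T$.

In $\mathbb S$, the locus $\lambda_2=\lambda_3$ is $Q$ and the locus $\lambda_1=\lambda_2$ is $-Q$. Put
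$$\Sigma=\{S\in J:\operatorname{tr}S=1,\ \lambda_3(S)=0\}.$$
The map $\nu:\Sigma\to\mathbb S$ is a bijection, with inverse
$$T\longmapsto \frac I3-\frac{T}{3\lambda_3(T)} .$$
This inverse is smooth off $Q$. Hence $\Sigma\setminus P$ is a submanifold of $J$, and $\nu:\Sigma\setminus P\to\mathbb S\setminus Q$ is a diffeomorphism.

### 2.3. The Hopf map

For $y=\begin{pmatrix}\alpha&\beta\\\bar\beta&-\alpha\end{pmatrix}\in\mathcal N$ put $|y|^2=\alpha^2+|\beta|^2$. Then $y^2=|y|^2I_2$, so $t\oplus(y+cI_2)$ has eigenvalues $t$ and $c\pm|y|$.

For $y=h(w)$ we have $\alpha=\frac12(|w_1|^2-|w_2|^2)$ and $\beta=w_1\bar w_2$. Therefore
$$|h(w)|=\tfrac12|w|^2,\qquad ww^*=h(w)+|h(w)|I_2,\qquad (ww^*)^2=|w|^2ww^*.$$
Where $|y|+\alpha>0$, the solutions of $h(w)=y$ are
$$w_1=\sqrt{|y|+\alpha}\;e,\qquad \bar w_2=w_1^{-1}\beta\qquad(e\in\mathbb A,\ |e|=1).$$
There is a symmetric formula where $|y|-\alpha>0$. So $h$ is onto, and over $\mathcal N\setminus0$ it is a smooth $S^{a-1}$-bundle. For associative $\mathbb A$ its fibres are the orbits $w\Gamma$.

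The formula $ww^*-\frac12|w|^2I_2$ also defines a map $h:(\mathbb A\ell)^2\to\mathcal N$, and this is again the Hopf map. Indeed, if $w_j=\bar z_j\ell$ with $z\in\mathbb A^2$, then $w_1\bar w_2=z_2\bar z_1$. So $h(w)$ is the transpose of $h(z)$, and $q\in\Gamma$ acts by $z\mapsto z\bar q$.

## 3. The map $f$: a Schur complement

Write $u\in\mathbb B^2$ as $x+w$, with $x\in\mathbb A^2$ and $w\in(\mathbb A\ell)^2$. The entries of $xw^*$ and $wx^*$ lie in $\mathbb A\ell$, and those of $xx^*$ and $ww^*$ lie in $\mathbb A$. Therefore
$$\boxed{\ \pi V(x+w)=\begin{pmatrix}1&x^*\\x&xx^*+ww^*\end{pmatrix}=L_x\,(1\oplus ww^*)\,L_x^*\ }\qquad L_x=\begin{pmatrix}1&0\\x&I_2\end{pmatrix}.\tag{2}$$
The right-hand side involves only matrices over the associative algebra $\mathbb A$.

By completing the square, every $S\in J$ with $S_{11}>0$ can be written uniquely as
$$S=S_{11}\,L_x\bigl(1\oplus(y+cI_2)\bigr)L_x^*,\qquad x\in\mathbb A^2,\ y\in\mathcal N,\ c\in\mathbb R,$$
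with $x,y,c$ smooth in $S$. Congruence preserves rank and positivity. So $S$ is positive semidefinite and singular exactly when $c=|y|$, and it then has rank one exactly when $y=0$.

Thus $S\mapsto(x,y)$ is a bijection from $\Sigma_1=\{S\in\Sigma:S_{11}>0\}$ to $\mathbb A^2\times\mathcal N$, the factor $S_{11}$ being determined by the trace. It restricts to a diffeomorphism from $\Sigma_1\setminus P$ to $\{y\neq0\}$.

Since $\pi$ preserves diagonal entries, (2) shows that the preimage of $\Sigma_1$ in $P(\mathbb B)$ is the first affine chart. On that chart, (2) says that $\pi$ is
$$(x,w)\longmapsto(x,h(w)).$$
The same holds in the other two charts, whose images together with $\Sigma_1$ cover $\Sigma$.

By Sections 2.2 and 2.3 we conclude:

- $\pi(P(\mathbb B))=\Sigma$. Since $I/3\notin\Sigma$, the map $f$ is well defined, smooth, surjective and $G$-equivariant.
- The fibres of $f$ are the $\Gamma$-orbits.
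- $f:P(\mathbb B)\setminus P\to\mathbb S\setminus Q$ is a smooth principal $\Gamma$-bundle.

This proves Theorem A except for the smooth structure along $P$.

## 4. The map $\varphi$: the nearest real point

**Lemma.** *Every point of $P_{\mathbb C}$ has the form*
$$g\,[V(iw)],\qquad g\in G,\quad w\in\mathbb A^2,\quad |w|\le1.\tag{3}$$

*Proof.* Extend $\langle\, ,\rangle$ complex bilinearly. Given $[Z]\in P_{\mathbb C}$, choose $p\in P$ maximizing $|\langle Z,p\rangle|$. The maximum is positive because $P$ spans $J$. After applying an element of $G$ and rescaling $Z$, we may assume that $p=E$ and $Z_{11}=1$. Then $Z=V(x+iw)$ with $x,w\in\mathbb A^2$, and $|\langle Z,p'\rangle|\le1$ for all $p'\in P$.

Taking $p'=V(tx)/(1+t^2|x|^2)$ with $t$ real gives
$$1+t^2|x|^2\ \ge\ \operatorname{Re}\langle Z,V(tx)\rangle=1+2t|x|^2+O(t^2).$$
Hence $x=0$. If $w\ne0$, take $p'=0\oplus ww^*/|w|^2$, which lies in $P$ by Section 2.3. Then $\langle Z,p'\rangle=-|w|^2$, so $|w|\le1$. ∎

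Now $V(iw)=X+iY$, where
$$X=1\oplus(-ww^*),\qquad Y=\begin{pmatrix}0&w^*\\w&0\end{pmatrix}.$$
We have $X^2=1\oplus|w|^2ww^*$ and $Y^2=|w|^2\oplus ww^*$. Their sum is $(1+|w|^2)(1\oplus ww^*)$, so
$$\boxed{\ \sigma[V(iw)]=\frac{1\oplus ww^*}{1+|w|^2}\ }\tag{4}$$

The map $\sigma$ is $G$-equivariant by its definition. Its value at the point (3) therefore has eigenvalues
$$(\lambda_1,\lambda_2,\lambda_3)=\frac{(1,\ |w|^2,\ 0)}{1+|w|^2}.$$
As $|w|$ runs through $[0,1]$, these are exactly the spectra that occur in $\Sigma$. We conclude:

- $\sigma(P_{\mathbb C})=\Sigma$, so $\varphi$ is well defined, smooth, surjective and $G$-equivariant.
- $\lambda_2=\lambda_3$ exactly when $w=0$. Hence $\varphi^{-1}(Q)=G\cdot E=P$.
- $\lambda_1=\lambda_2$ exactly when $|w|=1$. Since $\operatorname{tr}V(iw)=1-|w|^2$, this gives $\varphi^{-1}(-Q)=P_\infty$.

## 5. The normal form, and the end of both proofs

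We treat the two maps together, using the following notation.

| | $M$ | $F:M\to\mathbb S$ | $W$ | $m:W\to M$ |
|---|---|---|---|---|
| Theorem A | $P(\mathbb B)$ | $f$ | $(\mathbb A\ell)^2$ | $V(w)/\operatorname{tr}V(w)$ |
| Theorem B | $P_{\mathbb C}$ | $\varphi$ | $\mathbb A^2$ | $[V(iw)]$ |

In both cases $m$ embeds $W$ as a linear subspace of the affine chart, and $m(0)=E$. By (2) and (4),
$$F(m(w))=\nu(1\oplus ww^*).\tag{5}$$

**Step 1: a disc in the sphere.** On $\Omega=\mathbb S\setminus(-Q)$ the largest eigenvalue is simple. Its spectral projection
$$r(T)=\frac{(T-\lambda_2I)\circ(T-\lambda_3I)}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}$$
defines an equivariant map $r:\Omega\to P$. It is smooth because $\lambda_1$, $\lambda_2+\lambda_3$ and $\lambda_2\lambda_3$ are smooth. Diagonalizing $T$ shows that $r(T)$ is the unique $p\in P$ with $T\circ p=\lambda_1p$.

So $r(T)=E$ exactly when $T=t\oplus(y+cI_2)$ with $t>c+|y|$. Subtracting $cI$ and dividing by $t-c$ gives
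$$\Delta:=r^{-1}(E)=\{\nu(1\oplus y):|y|<1\}.$$
This is an embedded disc with smooth coordinate $y$.

**Step 2: its preimage.** We claim that
$$F^{-1}(\Delta)=\{m(w):|w|<1\}.$$
The inclusion $\supseteq$ follows from (5), since $1\oplus ww^*$ has eigenvalues $1,|w|^2,0$.

Conversely, suppose $f(X)\in\Delta$. Then $\pi X$ is block diagonal, and its corner entry exceeds its other eigenvalues. So $X$ lies in the first chart, and (2) gives $x=0$ and $|w|<1$.

Suppose $\varphi(g\,m(w))\in\Delta$, with $|w|\le1$ as in (3). Then $|w|<1$, because the largest eigenvalue is simple. Applying $r$ gives $gE=E$, so $g\,m(w)=m(gw)$ by (1). This proves the claim.

**Step 3: one substitution.** Put
$$v=\frac{w}{\sqrt{1-|w|^2/2}},\qquad\text{equivalently}\qquad w=w(v)=\frac{v}{\sqrt{1+|v|^2/2}} .$$
This is a diffeomorphism between the balls $|w|<1$ and $|v|^2<2$ in $W$. Since $h$ is quadratic,
$$1\oplus ww^*=\bigl(1-\tfrac12|w|^2\bigr)\bigl(1\oplus h(v)\bigr)+\tfrac12|w|^2I .$$
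So (5) becomes
$$F\bigl(m(w(v))\bigr)=\nu\bigl(1\oplus h(v)\bigr).\tag{6}$$

**Step 4: moving the discs.** Cover $P=G\cdot E$ by open sets $U$ carrying smooth maps $s:U\to G$ with $s(p)E=p$. Define
$$\Phi:U\times\{|v|^2<2\}\to F^{-1}(r^{-1}U),\qquad \Phi(p,v)=s(p)\,m(w(v)),$$
$$\Psi:U\times\{|y|<1\}\to r^{-1}U,\qquad \Psi(p,y)=s(p)\,\nu(1\oplus y).$$
By Steps 1 and 2, both are diffeomorphisms onto the indicated open sets. To invert them smoothly, recover $p$ by applying $r\circ F$ or $r$, then apply $s(p)^{-1}$ and read off the disc coordinate. By (6) and equivariance,
$$\boxed{\ \Psi^{-1}\circ F\circ\Phi\,(p,v)=(p,h(v))\ }\tag{7}$$

We have $\Phi(p,0)=p$. By (1), changing $s$ changes $v$ by a linear isometry depending smoothly on $p$. So the maps $\Phi$ are local trivializations of a single $G$-invariant tubular neighbourhood of $P$.

**End of the proof of Theorem A.** The group $\Gamma$ commutes with $G$, and $q\cdot m(w)=m(q\cdot w)$. So the coordinates $\Phi$ are $\Gamma$-equivariant. By Section 3, the induced map $P(\mathbb B)/\Gamma\to\mathbb S$ is a $G$-equivariant bijection, and a diffeomorphism off $P$. By (7), in the quotient coordinates $(p,h(v))$ along $P$ it is the diffeomorphism $\Psi$. ∎

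**End of the proof of Theorem B.** The sets $r^{-1}U$ cover $\mathbb S\setminus(-Q)$, and in each of them $Q$ is the locus $y=0$. Formula (7) is the asserted normal form along $P$. By Section 2.3,
$$h:\{0<|v|^2<2\}\to\{0<|y|<1\}$$
is a smooth $S^{a-1}$-bundle. By (7), so is $\varphi$ over $\mathbb S\setminus(Q\cup-Q)$. The remaining assertions were proved in Section 4. ∎

## 6. Complements

### 6.1. The map $\varphi$ is the map of Atiyah and Berndt

Their definition uses the compact group $\hat G=SU(3)$, $SU(3)^2$, $SU(6)$, $E_6$, which acts unitarily on $J\otimes\mathbb C$ and transitively on $P_{\mathbb C}$. Its Lie algebra is $\hat{\mathfrak g}=\mathfrak g\oplus J_0$, where $T\in J_0$ acts by $Z\mapsto iT\circ Z$ (see [Yo, §3.2] for $E_6$). A suitable multiple $(\, ,)$ of the Killing form makes the summands orthogonal and restricts to $\langle\, ,\rangle$ on $J_0$.

They embed $P_{\mathbb C}$ in $\hat{\mathfrak g}$ by the $\hat G$-equivariant map that sends $p\in P$ to $p-I/3\in J_0$. They then project to $J_0$ and normalize.

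Consider the usual moment map $\mu:P_{\mathbb C}\to\hat{\mathfrak g}$, defined by
$$(\mu[Z],\xi)=\frac{\langle\xi Z,\bar Z\rangle}{i\,\langle Z,\bar Z\rangle}\qquad(\xi\in\hat{\mathfrak g}).$$
It is $\hat G$-equivariant. Since $\langle T\circ Z,\bar Z\rangle=\langle T,Z\circ\bar Z\rangle$, its $J_0$-component is $\sigma[Z]-I/3$. For $Z=p\in P$ its $\mathfrak g$-component vanishes, because $\mathfrak g$ acts skew-symmetrically. Hence $\mu(p)=p-I/3$. By transitivity, $\mu$ is their embedding, and their map is $\nu\circ\sigma$.

### 6.2. The projective refinements

Theorem B′ of [AB] says, up to the translation by $I/3$, that $\sigma(P_{\mathbb C})=\Sigma$. The first half of their Theorem A′ says that $\pi(P(\mathbb B))=\Sigma$. Both were proved above.

The second half of Theorem A′ says that $P(\mathbb B)\setminus P\to\Sigma\setminus P$ is a homogeneous fibration for $SL(3,\mathbb A)$. To describe the action, write $X\in J(\mathbb B)$ as a pair $(S,b)$. Here $S=\pi X$, and $b$ is the row vector such that $b_1\ell,b_2\ell,b_3\ell$ are the $\mathbb A\ell$-parts of $X_{23},X_{31},X_{12}$. The standard action is
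$$g(S,b)=(gSg^*,\,bg^{-1}),$$
followed by rescaling to trace one. So $\pi$ is equivariant, and it remains to prove transitivity on $P(\mathbb B)\setminus P$.

By the spectral theorem and a real diagonal rescaling of determinant one, every point of $\Sigma\setminus P$ can be moved to $\frac12\operatorname{diag}(1,1,0)$. By (2), the fibre over this point is given by $b=(0,0,b_3)$ with $|b_3|=\frac12$. The matrices $\operatorname{diag}(\bar q,1,q)$ with $|q|=1$ fix the base point and act by $b_3\mapsto b_3\bar q$. They are therefore transitive on the fibre. ∎

### 6.3. Why the tubular coordinates must be specified

The diffeomorphism type of $P(\mathbb B)/\Gamma$ does not depend on the tubular neighbourhood, but the smoothness of the map induced by $f$ does.

For example, use the normal exponential map in place of $\Phi$. Up to a constant scale, the normal vector $te$ with $|e|=1$ then corresponds to $w=(\tan t)\,e$. The quotient coordinate is $z=h(te)$, with $|z|=t^2/2$. By (6), the induced map is
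$$z\longmapsto y=\frac{\tan^2t}{t^2\,(1-\frac12\tan^2t)}\;z=\Bigl(1+\tfrac73|z|+O(|z|^2)\Bigr)z .$$
This map is not $C^2$ at $z=0$. So any proof that $f$ itself induces a $C^\infty$ diffeomorphism must use suitable normal coordinates, and Step 3 supplies them.
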